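\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sone}{\mathbf{S}^1}
\newcommand{\Dy}{\mathbf{Z}[\tfrac12]}

\title{Finitely presented infinite simple groups of prescribed Ulam width.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Ulam width} $\mathcal{R}(G)$ of a simple group $G$ is the least $k$ such that, for all nontrivial $f,g\in G$, the element $f$ is a product of at most $k$ conjugates of $g^{\pm1}$. Hyde and Lodha constructed infinite simple groups $\Gamma_n'$ of type $F_\infty$ with $\lfloor n/2\rfloor\leq\mathcal{R}(\Gamma_n')<\infty$, and so showed that the finite Ulam widths of finitely presented infinite simple groups are unbounded. We prove that every integer $k\geq3$ is the Ulam width of an infinite simple group of type $F_\infty$. To do so we compute the width of $\Gamma_n'$ for every $n\geq2$. It equals $\frac n2+2$ when $n$ is even and $\frac{n+7}2$ when $n$ is odd.
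\end{abstract}

\section{Introduction.}

If $f$ and $g$ are nontrivial elements of a simple group $G$, then $f$ is a product of conjugates of $g$ and $g^{-1}$. When the number of factors can be bounded independently of $f$ and $g$, the group is called \emph{uniformly simple}. Following \cite{HL}, we call the least such bound the \emph{Ulam width} $\mathcal{R}(G)$, and we put $\mathcal{R}(G)=\infty$ if there is no bound. The notion comes from work of Ulam and von Neumann on homeomorphism groups \cite{UvN}.

Most results on this invariant are estimates. Gal and Gismatullin \cite{GG} obtained the upper bounds $6$ and $9$ for many groups with proximal actions, and Guelman and Liousse \cite{GL} gave upper bounds for groups of piecewise continuous maps, including Thompson's group $T$. Exact values are easier to obtain when infinite constructions are allowed. Osin's finitely generated groups with two conjugacy classes \cite{Osin} have width $1$, and Droste and Shortt \cite{DS} showed that two conjugates suffice in the group of boundedly supported order automorphisms of $\mathbf{Q}$.

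Muranov \cite{Muranov} produced finitely generated infinite simple groups of arbitrarily large finite width. Finitely presented simple groups of infinite width appear in \cite{CF} and \cite{HL2}. Hyde and Lodha \cite{HL} then found, for each $n$, an infinite simple group $G$ of type $F_\infty$ with $n<\mathcal{R}(G)<\infty$. Their proof gives no explicit upper bound, and it does not tell which integers occur as widths. We prove the following.

\begin{thm}\label{spectrum}
For every integer $k\geq3$, there is a finitely presented infinite simple group $G$ with $\mathcal{R}(G)=k$. It can be chosen to be of type $F_\infty$ and to be a subgroup of Thompson's group $T$.
\end{thm}

The examples are the groups introduced in \cite{HL}, whose definition we recall. Throughout, $t$ denotes the translation $x\mapsto x+1$ of $\R$.

\begin{definition}[Hyde--Lodha]\label{groups}
Let $n\geq2$. The group $\Omega_n$ consists of the increasing homeomorphisms $f$ of $\R$ such that:
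\begin{enumerate}
\item $f$ commutes with $t$.
\item $f$ is piecewise linear, has its breakpoints in $\Dy$, and maps $\Dy$ onto itself.
\item For $x\notin\Dy$, the number $\log_2f'(x)$ is an integer congruent to $\lfloor x\cdot f\rfloor-\lfloor x\rfloor$ modulo $n$.
\end{enumerate}
Thus $\Omega_n\cap\langle t\rangle=\langle t^n\rangle$. Put $\Gamma_n=\Omega_n/\langle t^n\rangle$, which is a subgroup of $T$, and let $\Gamma_n'$ be its commutator subgroup.
\end{definition}

The main theorem of \cite{HL} says that the infinite group $\Gamma_n'$ is simple and of type $F_\infty$, and that $\lfloor n/2\rfloor\leq\mathcal{R}(\Gamma_n')<\infty$. We determine this width.

\begin{thm}\label{exact}
For each $n\geq2$,
$$\mathcal{R}(\Gamma_n')=\begin{cases}\dfrac n2+2&\text{if $n$ is even,}\\[8pt]\dfrac{n+7}2&\text{if $n$ is odd.}\end{cases}$$
\end{thm}

Parity matters because $\Gamma_n'$ contains involutions exactly when $n$ is odd. Theorem \ref{spectrum} covers all positive integers except $1$ and $2$. These two values are not attained by the groups $\Gamma_n'$, and we do not settle them here.

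\subsection{Some remarks on the proofs.}

The leading term $\frac n2$ comes from measuring how far a lift to $\R$ moves points. This is the source of the lower bound in \cite{HL}, and it is a form of the Milnor--Wood inequality (see \cite{EHN,JN}). The work lies in the additive constant.

For the upper bound, $\lceil n/2\rceil$ conjugates of $g^{\pm1}$ suffice to match $f$ up to an error supported in an interval. We show that, unless $g$ is an involution, two more conjugates remove the error. The infinite patching used in \cite{DS} is unavailable for piecewise linear maps. Instead, we arrange that two of the factors commute along a few short intervals, and we show that the error can then be absorbed by conjugating these two factors (Lemma \ref{absorb}). The calculation uses the telescoping trick of Burago, Ivanov and Polterovich \cite{BIP}. The abelianizations of rigid stabilizers, which are the main difficulty in \cite{HL}, are dealt with by a factorization lemma (Lemma \ref{factor}) that costs no conjugates.

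For the lower bound, we must exclude factorizations in which the displacement estimate is sharp. It is well known that equality in the Milnor--Wood inequality forces rigidity, as in the theorems of Matsumoto \cite{Matsumoto} and Ghys \cite{Ghys}. We do not use those theorems, but we prove an elementary statement of the same kind by ping-pong (Lemma \ref{pingpong}). Counting the jumps of derivatives along orbits then shows that suitable elements have no such factorization.

\section{Preliminaries.}

We fix $n\geq2$ and write $\Omega$ for the commutator subgroup $\Omega_n'$, so that $\Gamma_n'$ is the image of $\Omega$ in $\Gamma_n$. Groups act on the right, $f^h=h^{-1}fh$, and $[f,h]=f^{-1}f^h$. For $g\in\Omega$, we denote by $C_g$ its conjugacy class in $\Omega$.

A \emph{periodic map} is an increasing homeomorphism of $\R$ that commutes with $t$. It also acts on $\Sone=\R/\Z$, and its breakpoints are always counted in $\Sone$. It is \emph{supported in} $X\subset\R$ if it fixes every point outside $X+\Z$. If $u$ is supported in $X$, then $u^h$ depends only on the restriction of $h$ to $X$. An \emph{arc} is a nonempty open interval of $\R$ of length at most $1$. Subsets of $\R$ are \emph{disjoint mod $1$} if their images in $\Sone$ are disjoint.

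\subsection{Jumps and labels.}

For a piecewise linear periodic map $f$, a point $x\in\Sone$ and a set $O\subset\Sone$, put
$$D_f(x)=\log_2f'_+(x)-\log_2f'_-(x),\qquad D_O(f)=\sum_{x\in O}D_f(x).$$

\begin{lem}\label{jump}
The map $D_O$ is a homomorphism on the group of piecewise linear periodic maps that preserve $O$. If $f$ preserves $O$ and $h$ is any piecewise linear periodic map, then $D_{O\cdot h}(f^h)=D_O(f)$.
\end{lem}

\begin{proof}
The chain rule gives $D_{fh}(x)=D_f(x)+D_h(x\cdot f)$, and hence $D_{f^h}(x\cdot h)=D_f(x)+D_h(x\cdot f)-D_h(x)$. Sum over $x\in O$.
\end{proof}

Let $\theta:\Dy\to\Z/(2^n-1)\Z$ be the ring homomorphism. The \emph{label} of a dyadic $x\in[j,j+1]$, where $j\in\Z$, is
$$\ell(x)=\theta\big(2^{-j}(x-j-2)\big).$$
The two formulas available at an integer agree, and $\ell(x-1)=2\ell(x)$ for all dyadic $x$. Each label occurs on a dense set.

\begin{lem}\label{labels}
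The group $\Omega_n$ preserves labels.
\end{lem}

\begin{proof}
Let $f\in\Omega_n$ be linear on an interval $[x,y]\subset[j,j+1]$ with dyadic endpoints, and suppose that the image lies in $[k,k+1]$. By Definition \ref{groups}, the slope has the same image under $\theta$ as $2^{k-j}$. So $\ell(y\cdot f)-\ell(x\cdot f)=\ell(y)-\ell(x)$. It follows that $\ell(x\cdot f)-\ell(x)$ is a constant $c$. Replacing $x$ by $x-1$ gives $c=2c$, so $c=0$.
\end{proof}

\subsection{Results that we quote.}

The stabilizer of $0$ in $\Omega_n$ is the periodic copy of the Higman--Thompson group $F_{2^n}$. That is, its elements are the periodic maps fixing $0$ with dyadic breakpoints and with slopes that are powers of $2^n$. Let $F_{2^n}^c$ be the subgroup of elements that fix a neighborhood of $0$ pointwise.

Let $\mathcal{V}$ be the free abelian group with basis $\nu_i$, where $i$ runs over the nonzero labels. Let $O_i$ be the set of dyadics in $(0,1)$ with label $i$, and define a homomorphism
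$$\Xi:F_{2^n}^c\to\mathcal{V},\qquad\Xi(u)=\frac1n\sum_{i\neq0}D_{O_i}(u)\,\nu_i.$$
This is the map $\Xi$ of \cite[Section 4]{HL}, with the indices shifted by $2$.

\begin{thm}[{\cite[Lemmas 3.4, 3.5, 2.13, 4.2 and Proposition 2.15]{HL}}]\label{HLfacts}
\leavevmode
\begin{enumerate}
\item $\Omega_n$ is generated by $F_{2^n}$ and one element supported in $(-2^{-n},2^{1-n})$.
\item Every arc of length less than $1$ is mapped into $(0,1)+\Z$ by some element of $\Omega_n$.
\item If $x_1<\dots<x_k$ and $y_1<\dots<y_k$ are dyadics in $(0,1)$ with $\ell(x_i)=\ell(y_i)$ for all $i$, then some element of $F_{2^n}'$ maps each $x_i$ to $y_i$.
\item We have $\ker\Xi=F_{2^n}'=(F_{2^n}^c)'$, and the image of $\Xi$ contains $\nu_{2i}-2\nu_i$ for each $i\neq0$.
\end{enumerate}
\end{thm}

An action on an open interval $I$ is \emph{proximal} if every compact subset of $I$ can be mapped into every nonempty open subset of $I$.

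\begin{thm}[{\cite[Theorem 1.1]{GG}}]\label{GGthm}
Let $G$ be a group of compactly supported homeomorphisms of an open interval, acting proximally. Then each element of $G'$ is a product of two commutators of elements of $G'$.
\end{thm}

\section{The groups \texorpdfstring{$\{\Omega_n'\}_{n\geq2}$}{Omega}.}

\subsection{Local subgroups.}

For an arc $I$, let $\Omega_n(I)$ be the group of elements of $\Omega_n$ that are supported in a compact subset of $I$. Put
$$S_I=\Omega_n(I)'\leq\Omega,\qquad S_x=S_{(x,x+1)}\quad\text{for }x\in\R.$$
We use the following immediate facts without comment. We have $S_{I+1}=S_I$, and $(S_I)^h=S_{I\cdot h}$ for $h\in\Omega_n$. If $J\subset I$ then $S_J\leq S_I$, and each element of $S_I$ lies in $S_J$ for some arc $J$ with $\overline J\subset I$. Each element of $S_x$ fixes a neighborhood of $x$ pointwise, and $S_I\leq S_x$ whenever $x\notin I+\Z$.

\begin{lem}\label{local}
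Let $I$ be an arc.
\begin{enumerate}
\item $S_I$ acts proximally on $I$.
\item Each element of $\Omega_n(I)$ agrees on any given compact subset of $I$ with an element of $S_I$.
\item Each element of $S_I$ is a product of two commutators of elements of $S_I$.
\item The group generated by all the $S_J$ can map any compact interval of length less than $1$ into any nonempty open subset of $\R$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that $\Omega_n(I)$ acts proximally on $I$. It is enough to treat arcs of length less than $1$, so by Theorem \ref{HLfacts}(2) we may assume that $I\subset(0,1)$. Let $K\subset I$ be compact and let $U\subset I$ be an open interval. Choose dyadics $x<y$ in $I$ with $K\subset[x,y]$, and dyadics $x'<y'$ in $U$ with the same labels. Choose dyadics $a,b\in I$ such that these four points lie in $(a,b)$. Some element of $F_{2^n}$ maps the tuple $(a,x,y,b)$ to $(a,x',y',b)$. Replacing it by the identity outside $[a,b]+\Z$ gives an element of $\Omega_n(I)$ that maps $K$ into $U$.

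Now let $u\in\Omega_n(I)$ be supported in a compact interval $K\subset I$, which we may take as large as we like. Choose $v\in\Omega_n(I)$ that moves $K$ off itself. Then $[u^{-1},v]\in S_I$ agrees with $u$ on $K$. This proves (2), and hence (1). Part (3) is Theorem \ref{GGthm}. Part (4) follows by applying (1) along a chain of overlapping arcs.
\end{proof}

The exact width depends on which powers of $t$ lie in $\Omega$, so we now identify this subgroup. Let $\chi$ be an orbit of multiplication by $2$ on the nonzero labels. The dyadics with label in $\chi$ form a set that is invariant under $t$ and $\Omega_n$. Let $\Phi_\chi$ be its image in $\Sone$. The homomorphisms $D_{\Phi_\chi}:\Omega_n\to\Z$ are, up to scaling, the maps $\gimel_i$ of \cite[Section 5]{HL}.

\begin{prop}\label{derived}
The group $\Omega$ is generated by the subgroups $S_I$, and it is the common kernel of the homomorphisms $D_{\Phi_\chi}$. In particular, $\Omega$ contains $t^n$ and every square root of $t^n$ in $\Omega_n$.
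\end{prop}

\begin{proof}
Let $N$ be the subgroup generated by the $S_I$, and let $N_1$ be the common kernel. Then $N$ is normal in $\Omega_n$, and $F_{2^n}'=S_{(0,1)}\leq N\leq\Omega\leq N_1$.

The group $F_{2^n}$ is generated by $F_{2^n}^c$ and by elements supported in $[0,\frac12]$ or in $[\frac12,1]$. So by Theorem \ref{HLfacts}(1), the subgroups $\Omega_n(I)$ generate $\Omega_n$. By Lemma \ref{local}(4), each element of $\Omega_n(I)$ can be conjugated into $F_{2^n}^c$ by an element of $N$. Hence $\Omega_n=F_{2^n}^cN$. It follows that $\Omega_n/N$ is abelian, so $N=\Omega$.

It remains to show that each $u\in F_{2^n}^c\cap N_1$ lies in $\Omega$. Let $\omega$ be the automorphism $\nu_i\mapsto\nu_{2i}$ of $\mathcal{V}$. The coordinates of $\Xi(u)$ sum to zero over each orbit $\chi$, so $\Xi(u)=(\omega-1)\xi$ for some $\xi\in\mathcal{V}$. Then
$$\xi=\Xi(u)-(\omega-2)\xi,$$
and Theorem \ref{HLfacts}(4) shows that $\xi=\Xi(v)$ for some $v\in F_{2^n}^c$. Let $v$ be supported in a compact interval $K\subset(0,1)$, and choose $h\in\Omega$ with $K\cdot h\subset(1,2)$. For dyadic $x\in K$, the point $x\cdot h-1\in(0,1)$ has label $2\ell(x)$. So Lemma \ref{jump} gives $\Xi(v^h)=\omega\xi$. Therefore $\Xi([v,h])=\Xi(u)$, and $u\in[v,h]F_{2^n}'\subset\Omega$.
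\end{proof}

\begin{lem}\label{transitive}
$\Omega$ acts transitively on the pairs $(x,y)$ of dyadics of label $0$ with $0<y-x<1$.
\end{lem}

\begin{proof}
Move two such pairs into $(0,1)$ by Lemma \ref{local}(4), and apply Theorem \ref{HLfacts}(3).
\end{proof}

A \emph{half-turn} is a periodic map $u$ with $u^2=t$. It satisfies $x<x\cdot u<x+1$ for all $x\in\R$.

\begin{lem}\label{involutions}
If $n$ is even, then $\Gamma_n'$ has no involutions. If $n=2\mu+1$ is odd, then $\Gamma_n'$ has involutions, and each of them has a lift $g\in\Omega$ such that $gt^{-\mu}$ is a half-turn.
\end{lem}

\begin{proof}
Let $g\in\Omega$ be a lift of an involution, so that $g^2=t^{nl}$ for some $l\in\Z$. If $nl$ were even, then $gt^{-nl/2}$ would be an increasing map with trivial square, and $g$ would lie in $\langle t\rangle$. So $n$ and $l$ are odd. Multiplying $g$ by a power of $t^n\in\Omega$, we get $g^2=t^n$. Then $gt^{-\mu}$ is a half-turn.

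For existence, take dyadics $x<y$ of label $0$ in $(0,1)$. By Lemma \ref{transitive}, there is an $h\in\Omega$ with $x\cdot h=y+\mu$ and $y\cdot h=x+\mu+1$. Let $g$ agree with $h$ on $[x,y]+\Z$, and with $h^{-1}t^n$ on $[y,x+1]+\Z$. The two definitions match at the endpoints, so $g\in\Omega_n$, and $g^2=t^n$. By Proposition \ref{derived} we have $g\in\Omega$. Its image is nontrivial because $n$ is odd.
\end{proof}

\subsection{A factorization lemma.}

An element of $\Omega$ that fixes a neighborhood of $x$ need not lie in $S_x$. The next lemma shows, in particular, that the discrepancy can be confined to an arbitrarily small arc around $x$.

\begin{lem}\label{factor}
Let $f\in\Omega$ and $x\in\R$. If an arc $I$ contains $x$ and $x\cdot f$, then $f\in S_xS_I$.
\end{lem}

\begin{proof}
{\bf Step 1}: the case where $f\in S_J$ for some arc $J$. If $x\notin J+\Z$, then $f\in S_x$. So assume that $x\in J$, and let $L\subset I\cap J$ be the closed interval between $x$ and $x\cdot f$. Choose an arc $J_0\supset L$ with $\overline{J_0}\subset J$ and $f\in S_{J_0}$. The set $J\setminus L$ consists of two arcs $J^-$ and $J^+$. By Lemma \ref{local}(1), some $v\in S_{J^-}S_{J^+}$ moves both endpoints of $J_0$ into $I$, and then $f^v\in S_I$. Since $v\in S_x\cap S_{x\cdot f}$, we have
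$$f(f^v)^{-1}=(fv^{-1}f^{-1})\,v\in S_x.$$

{\bf Step 2}: the general case. Say that $f$ is \emph{good at $x$} if $f\in S_xS_J$ for some arc $J$ containing $x$ and $x\cdot f$. By Step 1, the same then holds for every arc containing these two points. Step 1 also shows that the elements of each $S_J$ are good at every point.

Suppose that $f$ is good at $x$, that $h$ is good at $x\cdot f$, and that $x$, $x\cdot f$, $x\cdot fh$ lie in one arc $J$. Write $f=es$ and $h=e's'$ with $e\in S_x$, $e'\in S_{x\cdot f}$ and $s,s'\in S_J$. Since $x\cdot s=x\cdot f$, we have $se's^{-1}\in S_x$. So $fh=e(se's^{-1})\,ss'$ is good at $x$.

Now let $f$ be as in the statement. By Proposition \ref{derived}, we can write $f=f_1\cdots f_r$, where $f_i$ is good at $x_{i-1}$ and $x_i=x\cdot f_1\cdots f_i$. Take $r\geq1$ minimal. Consecutive points $x_i$ are at distance less than $1$, and by minimality no three consecutive points lie in one arc. Hence, for $0<i<r$, the point $x_i$ lies strictly between $x_{i-1}$ and $x_{i+1}$, and $|x_{i+1}-x_{i-1}|\geq1$. If $r\geq2$, the sequence is monotone and $|x\cdot f-x|\geq1$, contrary to the hypothesis. So $r=1$.
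\end{proof}

We say that $g\in\Omega$ has \emph{type} $c\in\Z+\frac12$ if $|x\cdot g-x-c|<\frac12$ for some $x\in\R$. Every $g\notin\langle t\rangle$ has at least one type. If $g$ has type $c$, then $g^{-1}$ has type $-c$.

\begin{lem}\label{match}
Let $m\geq1$, and let $g_1,\dots,g_m\in\Omega$ have types $c_1,\dots,c_m$. Let $f\in\Omega$ and $x\in\R$ satisfy
$$\big|x\cdot f-x-(c_1+\dots+c_m)\big|<\frac m2.$$
Then $f=e\,h_1\cdots h_m$ with $e\in S_x$, $h_i\in C_{g_i}$ and $x\cdot h_1\notin x+\Z$.
\end{lem}

\begin{proof}
Let $g$ have type $c$, let $y\in\R$, and put $J=(y+c-\frac12,y+c+\frac12)$, so that $S_J=S_y$. We claim that the conjugates of $g$ map $y$ to a set that is dense in $J$. The points $z$ with $|z\cdot g-z-c|<\frac12$ form a nonempty open set, so some $v\in\Omega$ maps $y$ into it. Since $v$ is periodic, $h=vgv^{-1}$ maps $y$ into $J$. For $s\in S_J$ we have $y\cdot h^s=(y\cdot h)\cdot s$, so the claim follows from Lemma \ref{local}(1).

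Suppose that $m=1$. Take $y=x$ and $c=c_1$, and choose $h\in C_{g_1}$ with $x\cdot h\in J$. We also have $x\cdot f\in J$. Lemma \ref{factor}, applied to $h^{-1}f$ at the point $x\cdot h$, gives $h^{-1}f=e's$ with $e'\in S_{x\cdot h}$ and $s\in S_J=S_x$. Then $f=(he'h^{-1}s)\,h^s$ has the required form.

If $m\geq2$, the claim applied to $g_m^{-1}$ and $y=x\cdot f$ gives $h_m\in C_{g_m}$ such that $fh_m^{-1}$ satisfies the hypothesis for $g_1,\dots,g_{m-1}$. We conclude by induction.
\end{proof}

\section{Absorbing local errors.}

In this section we remove the error $e$ left by Lemma \ref{match}. The following lemma is the main tool.

\begin{lem}\label{absorb}
Let $p\in\Omega$, and let $W$ be an arc such that $W$, $W\cdot p$, $W\cdot p^2$ are pairwise disjoint mod $1$. Let $\sigma\in S_W$, and let $U\subset W$ be an arc with $(U\cdot\sigma)\cap U=\emptyset$. Suppose that $q\in\Omega$ satisfies:
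\begin{enumerate}
\item $q$ agrees with $\sigma^p$ on $U\cdot\sigma^{-i}p$ for $1\leq i\leq6$.
\item $q$ agrees with $\sigma^{p^2}$ on $U\cdot\sigma^{-i}p^2$ for $2\leq i\leq6$.
\end{enumerate}
Then $epq\in C_pC_q$ for every $e\in S_U$.
\end{lem}

\begin{proof}
By Lemma \ref{local}(3), $e=[u_1,v_1][u_2,v_2]$ with $u_j,v_j\in S_U$. Put
$$(a_1,\dots,a_6)=(u_1^{-1},\,v_1^{-1},\,u_1v_1,\,u_2^{-1},\,v_2^{-1},\,u_2v_2),$$
so that $a_1a_2\cdots a_6=e$ and $a_6a_5\cdots a_1=1$.

For $v\in S_U$ and $0\leq i\leq6$, write $v^{(i)}$ and $v^{[i]}$ for the conjugates of $v$ by $\sigma^{-i}p$ and by $\sigma^{-i}p^2$. These are supported in fourteen arcs that are pairwise disjoint mod $1$, so elements with different superscripts commute. The hypotheses give
$$q\,v^{(i-1)}q^{-1}=v^{(i)}\quad(1\leq i\leq6),\qquad q\,v^{[i-1]}q^{-1}=v^{[i]}\quad(2\leq i\leq6).$$
For $0\leq i\leq6$, put $b_i=(a_{i+1}\cdots a_6)^{-1}$ and $d_i=(a_i\cdots a_1)^{-1}$. Then $b_0=e^{-1}$ and $b_6=d_0=d_6=1$. Also $b_i^{-1}b_{i-1}=a_i^{-1}$ and $d_i^{-1}d_{i-1}=a_i$ for $1\leq i\leq6$. Define elements of $\Omega$ by
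$$\alpha=\prod_{i=1}^6a_i^{(i)},\qquad\gamma=\prod_{i=0}^5b_i^{(i)}\,\prod_{i=1}^5d_i^{[i]}.$$
Computing in each of the fourteen arcs, we get $\gamma^{-1}(q\gamma q^{-1})=e^{(0)}\alpha^{-1}\alpha^p$. Since $p^\alpha=p\,(\alpha^p)^{-1}\alpha$, it follows that
$$p^\alpha q^\gamma=p\,(\alpha^p)^{-1}\alpha\;e^{(0)}\alpha^{-1}\alpha^p\,q=p\,e^{(0)}q=epq.\qedhere$$
\end{proof}

For $g\in\Omega$, put $\mathcal{D}_g=C_{g^{-1}}C_g$. This set is closed under conjugation in $\Omega$ and under inversion.

\subsection{Two additional conjugates.}

If $g^2\notin\langle t\rangle$, there is a point $z$ with $z\cdot g^2\notin z+\Z$. The points $z$, $z\cdot g$, $z\cdot g^2$ are then distinct mod $1$.

\begin{lem}\label{seed}
Let $g\in\Omega$ satisfy $g^2\notin\langle t\rangle$, and let $V$ be an arc. There is an $h\in S_V$ such that $S_Ih\subset\mathcal{D}_g$ for every arc $I$ that is disjoint from $V$ mod $1$.
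\end{lem}

\begin{proof}
Choose an arc $W=(w_-,w_+)$ such that $W$, $W\cdot g$, $W\cdot g^2$ are pairwise disjoint mod $1$. Choose $z\in W$ and $\sigma\in S_W$ with $z\cdot\sigma<z$, and a point $z'$ with $z<z'<z\cdot\sigma^{-1}$. There is a $w\in(w_-,z)$ with $\sigma\in S_{(w,w_+)}$. Take $v\in S_{(w_-,z')}$ with $w\cdot v>z$, and put $\kappa=(\sigma^2)^v$. Then $\kappa\in S_{(z,w_+)}$, and $x\cdot\kappa=x\cdot\sigma^2$ whenever both $x$ and $x\cdot\sigma^2$ lie in $(z',w_+)$.

For $a,b\in S_W$, the conjugate of $g$ by $ab^g$ equals $g\,a\,(a^{-1}b)^g\,(b^{-1})^{g^2}$. Taking $a=\kappa^{-1}$ and $b=\kappa^{-1}\sigma$, we find that
$$gh_0\in C_g,\qquad\text{where}\qquad h_0=\kappa^{-1}\,\sigma^g\,(\sigma^{-1}\kappa)^{g^2}\in S_z.$$
Choose an arc $U\subset W$ around $z$ so small that $h_0$ fixes $U$ pointwise, $(U\cdot\sigma)\cap U=\emptyset$, and $U\cdot\sigma^{-1}\subset(z',w_+)$. Then $\sigma^{-1}\kappa$ agrees with $\sigma$ on $U\cdot\sigma^{-i}$ for all $i\geq2$. So for each $e\in S_U$, Lemma \ref{absorb} applies with $p=g$ and $q=eh_0$. It gives
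$$(gh_0)^e=e^{-1}g\,(eh_0)\in C_gC_{eh_0}.$$
The left side lies in $C_g$, so $eh_0\in\mathcal{D}_g$. Thus $S_Uh_0\subset\mathcal{D}_g$.

Finally, choose an arc $J$ with $\overline J\subset(z,z+1)$ such that $h_0\in S_J$ and $J\cup U$ covers $\Sone$. By Lemma \ref{local}(4), some $u\in\Omega$ maps $J$ into $V$. Put $h=h_0^u\in S_V$. An arc $I$ that is disjoint from $V$ mod $1$ has an integer translate inside $U\cdot u$, so $S_Ih\subset(S_Uh_0)^u\subset\mathcal{D}_g$.
\end{proof}

\begin{prop}\label{two}
Let $g\in\Omega$ satisfy $g^2\notin\langle t\rangle$. Under the hypotheses of Lemma \ref{match},
$$f\in\mathcal{D}_g\,C_{g_1}\cdots C_{g_m}.$$
\end{prop}

\begin{proof}
Write $f=e\,h_1\cdots h_m$ as in Lemma \ref{match}. Choose an arc $I$ with $\overline I\subset(x,x+1)$ such that $e\in S_I$ and $x\cdot h_1^{-1}\in I+\Z$. Choose an arc $V$ around $x$, disjoint from $I$ mod $1$, with $V\cdot h_1^{-1}\subset I+\Z$. Let $h\in S_V$ be given by Lemma \ref{seed}. Then $e'=e\,(h_1h^{-1}h_1^{-1})$ lies in $S_I$, and
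$$e\,h_1=(e'h)\,h_1^h\in\mathcal{D}_g\,C_{g_1}.\qedhere$$
\end{proof}

\subsection{Four additional conjugates.}

A lift of an involution cannot play the role of $p$ in Lemma \ref{absorb}. In that case we give this role to $f$.

\begin{lem}\label{partner}
Let $g\in\Omega\setminus\langle t\rangle$, and let $I,V$ be arcs that are disjoint mod $1$. For each $e\in S_I$, there is an $\bar e\in S_V$ with $e\bar e=\bar ee\in\mathcal{D}_g$.
\end{lem}

\begin{proof}
Choose an arc $W=(w_-,w_+)$ that is disjoint from $W\cdot g$ mod $1$, and an element $u\in\Omega$ that maps $[w_+,w_-+1]$ into $V$. Then $I\subset W\cdot u+\Z$, so $h=g^u$ maps $I$ into $V+\Z$. Put $\bar e=(e^{-1})^h$. Then $e\bar e=(eh^{-1}e^{-1})h\in\mathcal{D}_g$.
\end{proof}

\begin{prop}\label{four}
Let $g\in\Omega\setminus\langle t\rangle$, let $m\geq0$, and let $g_1,\dots,g_m\in\Omega$ have types $c_1,\dots,c_m$. Let $f\in\Omega$, $a\in\Z$ and $z\in\R$, and put $\varphi=ft^{-a}$. Suppose that
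$$z<z\cdot\varphi<z\cdot\varphi^2<z+1\qquad\text{and}\qquad\big|a-(c_1+\dots+c_m)\big|\leq\frac m2.$$
Then $f\in\mathcal{D}_g\,C_{g_1}\cdots C_{g_m}\,\mathcal{D}_g$.
\end{prop}

\begin{proof}
Choose an arc $J$ of length less than $1$ and an arc $W$ around $z$ such that $W$, $W\cdot\varphi$, $W\cdot\varphi^2$ are disjoint and lie in $J$. Choose $\sigma\in S_W$ with $z\cdot\sigma<z$, and a point $z'$ with $z\cdot\sigma\varphi<z'<z\cdot\varphi$. The arc $J_0=(\inf J,z')$ contains both $z$ and $z\cdot\sigma\varphi$. Note that $f\sigma^f\sigma^{f^2}$ maps $z$ to $z\cdot\sigma\varphi+a$. Put
$$q_0=\sigma^f\sigma^{f^2}\rho\in S_J,$$
where $\rho\in S_{J_0}$ is chosen as follows.
\begin{itemize}
\item If $m=0$, then $a=0$, and Lemma \ref{factor} provides $\rho$ such that $fq_0\in S_z$.
\item If $m\geq1$, then we can move $z\cdot\sigma\varphi$ close to $z$, on either side of it. We choose $\rho$ such that $|z\cdot fq_0-z-(c_1+\dots+c_m)|<\frac m2$.
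\end{itemize}
Let $V$ be an arc that is disjoint from $J$ mod $1$. By Lemma \ref{partner}, there is a $\bar q_0\in S_V\leq S_z$ such that $q=q_0\bar q_0$ lies in $\mathcal{D}_g$. The elements $q$ and $q_0$ agree on $J+\Z$. So in both cases, using Lemma \ref{match} when $m\geq1$, we have
$$fq=e\,h_1\cdots h_m\qquad\text{with }e\in S_z\text{ and }h_i\in C_{g_i}.$$

Let $I$ be an arc with $\overline I\subset(z,z+1)$ and $e\in S_I$. Choose an arc $U\subset W$ around $z$, disjoint from $I$ mod $1$, such that $(U\cdot\sigma)\cap U=\emptyset$ and $U\cdot\varphi$ lies to the right of $z'$. Then $\rho$ fixes pointwise the arcs $U\cdot\sigma^{-i}\varphi$ and $U\cdot\sigma^{-i}\varphi^2$ for all $i\geq0$. So $q$ satisfies the hypotheses of Lemma \ref{absorb} with $p=f$. By Lemma \ref{partner}, there is an $\bar e\in S_U$ with $\bar ee\in\mathcal{D}_g$. Lemma \ref{absorb} now gives
$$(\bar ee)\,h_1\cdots h_m=\bar efq\in C_fC_q.$$
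Since $C_{q^{-1}}\subset\mathcal{D}_g$, the conclusion follows.
\end{proof}

\section{Upper bounds on \texorpdfstring{$\{\mathcal{R}(\Gamma_n')\}_{n\geq2}$}{the widths}.}

In this section $\bar f,\bar g$ are nontrivial elements of $\Gamma_n'$, with lifts $f,g\in\Omega\setminus\langle t\rangle$. By Proposition \ref{derived}, we are free to multiply either lift by a power of $t^n$.

\begin{prop}\label{upper1}
If $\bar g$ is not an involution, then $\bar f$ is a product of at most $\lceil n/2\rceil+2$ conjugates of $\bar g^{\pm1}$.
\end{prop}

\begin{proof}
Let $c$ be a type of $g$, and put $M=\lceil n/2\rceil$. For $1\leq m\leq M$ and $j\in\{-m,-m+2,\dots,m\}$, consider the interval
$$I_{m,j}=\Big[jc-\frac m2,\ jc+\frac m2\Big],$$
whose endpoints are integers. We claim that these intervals cover $\R/n\Z$.

Suppose first that $2c\not\equiv0\pmod n$. Choose $s\equiv2c\pmod n$ with $1\leq|s|\leq\frac n2$. Modulo $n$, the intervals $I_{M,j}$ have length $M$ and centers $-Mc+is$ for $0\leq i\leq M$. Since $|s|\leq M$, their union is an interval of length $M+M|s|\geq n$. Suppose next that $2c\equiv0\pmod n$. As $2c$ is odd, $n$ is odd, $M\geq2$, and $c\equiv\frac n2\pmod n$. The centers of $I_{M,M}$ and $I_{M-1,M-1}$ are then antipodal in $\R/n\Z$, and their radii add up to $\frac n2$. This proves the claim.

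Choose $x$ with $x\cdot f-x\notin\Z$. After changing the lift $f$, this number lies in some $I_{m,j}$, and so in its interior. There are $g_1,\dots,g_m\in\{g,g^{-1}\}$ with types that sum to $jc$. By Proposition \ref{two}, $f$ is a product of $m+2$ conjugates of $g^{\pm1}$.
\end{proof}

\begin{prop}\label{upper2}
If $\bar g$ is an involution, then $\bar f$ is a product of at most $\frac{n+7}2$ conjugates of $\bar g$.
\end{prop}

\begin{proof}
By Lemma \ref{involutions}, $n=2\mu+1$ with $\mu\geq1$, and we may assume that $g$ has type $\frac n2$. The bound to be proved is $\mu+4$.

{\bf Case 1}: $\bar f$ is not an involution. Choose $z$ such that $z$, $z\cdot f$, $z\cdot f^2$ are distinct mod $1$. Put $a=\lfloor z\cdot f-z\rfloor$ and $\varphi=ft^{-a}$. Then $z<z\cdot\varphi<z+1$ and $z\cdot\varphi<z\cdot\varphi^2<z\cdot\varphi+1$, while $z\cdot\varphi^2\neq z+1$. If $z\cdot\varphi^2>z+1$, replace $f,a,\varphi,z$ by $f^{-1}$, $-a-1$, $\varphi^{-1}t$, $z\cdot\varphi^2$. This does not affect the statement, so we may assume that
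$$z<z\cdot\varphi<z\cdot\varphi^2<z+1.$$
For $m=\mu$ and $m=\mu-1$, the interval $[\frac{mn}2-\frac m2,\frac{mn}2+\frac m2]$ contains $m+1$ integers. The two intervals are disjoint in $\R/n\Z$, since their centers are antipodal and their radii add up to $\frac n2-1$. So together they contain all $2\mu+1$ residues modulo $n$. After changing the lift $f$, which changes $a$ but not $\varphi$, the integer $a$ lies in one of them. By Proposition \ref{four} with $g_1=\dots=g_m=g$, at most $\mu+4$ conjugates are needed.

{\bf Case 2}: $\bar f$ is an involution. We may assume that $ft^{-\mu}$ is a half-turn. Lemma \ref{match} with $m=1$ and $x=0$ gives $f=eh$ with $e\in S_0$ and $h\in C_g$. If $e$ is trivial, we are done. Otherwise one of $e^{\pm1}$, say $\varphi$, moves a point $z\in(0,1)$ to the right, and then $z<z\cdot\varphi<z\cdot\varphi^2<1$. Proposition \ref{four} with $a=m=0$ gives $e\in\mathcal{D}_g\mathcal{D}_g$. So $5\leq\mu+4$ conjugates suffice.
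\end{proof}

\section{Lower bounds on \texorpdfstring{$\{\mathcal{R}(\Gamma_n')\}_{n\geq2}$}{the widths}.}

A periodic map that has a fixed point in $\R$, or is a half-turn, moves every point by less than $1$. So if a product of $r$ such maps moves some point by an integer, this integer has absolute value at most $r-1$. We now study the case of equality.

\subsection{Extremal factorizations.}

Let $\varphi$ be a periodic map with a fixed point in $\R$. Its fixed points in $\Sone$ are the images of its fixed points in $\R$. A \emph{bump} of $\varphi$ is a component of the set of points of $\Sone$ that $\varphi$ moves. An \emph{extremal factorization} of $\varphi$ is an expression
$$\varphi=u_1\cdots u_r\,t^{1-r}$$
in periodic maps, where either $r\geq2$ and every $u_i$ has a fixed point in $\R$, or $r\geq3$ and every $u_i$ is a half-turn.

\begin{lem}\label{pingpong}
Given an extremal factorization of $\varphi$, let $H=\langle u_1,\dots,u_r\rangle$ act on $\Sone$. There is a bump $B$ of $\varphi$ such that the $H$-orbit of each fixed point $p$ of $\varphi$ is contained in $B\cup\{p\}$.
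\end{lem}

\begin{proof}
Let $P=\langle s_1\rangle*\dots*\langle s_r\rangle$, where the factors are infinite cyclic if the $u_i$ have fixed points, and have order two if the $u_i$ are half-turns. It acts on $\Sone$ through $s_i\mapsto u_i$, and $\pi=s_1\cdots s_r$ acts as $\varphi$.

Lift $p$ to $x_0\in\R$, and put $x_i=x_{i-1}\cdot u_i$, so that $x_r=x_0+r-1$. The numbers $1-(x_i-x_{i-1})$ are positive and sum to $1$. Hence $x_{i-1}<x_i<x_{i-1}+1$, and
$$x_0>x_1-1>x_2-2>\dots>x_r-r=x_0-1.$$
Let $p_i$ be the image of $x_i$ in $\Sone$, so that $p_r=p_0=p$. Let $J_i$ be the image of $(x_i,x_{i-1}+1)$. Then $\Sone$ is the disjoint union of $p_0,J_1,p_1,J_2,\dots,p_{r-1},J_r$, which are met in this order when going around the circle in the negative direction. The complement of $J_i$ is the image of $[x_{i-1},x_i]$.

{\bf Claim}: if $y\in\Sone\setminus J_i$ and $s\in\langle s_i\rangle$ is nontrivial, then $y\cdot s\in J_i$, unless $(y,s)$ is $(p_{i-1},s_i)$ or $(p_i,s_i^{-1})$.

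If $u_i$ has a fixed point, then the images of $[x_{i-1},x_i]$ under the powers of $u_i$ tile an arc, and this arc injects into $\Sone$. If $u_i$ is a half-turn, then it maps $[x_{i-1},x_i]$ onto $[x_i,x_{i-1}+1]$. The claim follows in both cases. We call the two exceptions a \emph{forward step} and a \emph{backward step}.

Apply a reduced word of $P$ to $p$, one syllable at a time. Once the point has entered one of the sets $J_i$, no further step is exceptional, and the point ends in the set $J_i$ indexed by the last syllable. If this never happens, then every step is exceptional. Adjacent syllables lie in different factors, so the steps are then all forward, with syllables $s_1,s_2,\dots$, or all backward, with syllables $s_r^{-1},s_{r-1}^{-1},\dots$.

Let $y=p\cdot w\neq p$, where $w\in P$. For large $k$, the reduced form of $w\pi^k$ ends with $s_1\cdots s_r$. Its steps cannot all be backward; for half-turns this uses $r\geq3$. If they were all forward, then $y\cdot\varphi^k=p_r=p$, and so $y=p$. Therefore $y\cdot\varphi^k\in J_r$. In the same way, $y\cdot\varphi^{-k}\in J_1$ for large $k$. So $y$ lies in a bump that meets both $J_1$ and $J_r$. This bump misses $p$, so it contains $p_1=p\cdot u_1$. We have shown that the orbit $O$ of $p$ lies in $B(p)\cup\{p\}$, where $B(p)$ is the bump containing $p\cdot u_1$.

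Let $p'$ be another fixed point, and let $L$ be the closed interval between $p$ and $p'$ in $\Sone\setminus B(p)$. Then $L\cap O=\{p\}$, so $(L\cdot u_1)\cap O=\{p_1\}$. In $B(p)$, the point $p_1$ lies between the points $p_1\cdot\varphi^{\pm1}$ of $O$. Hence $L\cdot u_1\subset B(p)$. In particular $p'\cdot u_1\in B(p)$, and so $B(p')=B(p)$.
\end{proof}

\begin{cor}\label{count}
Suppose that $\varphi$ has an extremal factorization in which each $u_i$ is a piecewise linear conjugate of $u^{\pm1}$, where $u$ is a piecewise linear periodic map with $\beta$ breakpoints. Suppose that each bump of $\varphi$ contains at most $\lambda$ breakpoints of $\varphi$. Then $\varphi$ fixes at most $\lambda+r\beta$ of its breakpoints.
\end{cor}

\begin{proof}
By Lemma \ref{pingpong}, distinct fixed breakpoints $p$ have distinct $H$-orbits $O$. At most $\lambda$ of these orbits contain a breakpoint of $\varphi$ that lies in $B$. For each of the others, Lemma \ref{jump} gives
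$$D_O(u_1)+\dots+D_O(u_r)=D_O(\varphi)=D_\varphi(p)\neq0.$$
If $u_i=(u^{\pm1})^h$, then $D_O(u_i)=\pm D_{O\cdot h^{-1}}(u)$. So for each $i$, the term $D_O(u_i)$ is nonzero for at most $\beta$ orbits $O$.
\end{proof}

\subsection{Elements with no short factorization.}

\begin{lem}\label{test}
Let $a\in\Z$. There is a constant $\lambda$ with the following property. For every $N\geq1$, there is an $f\in\Omega$ such that $\varphi=ft^{-a}$ has a fixed point in $\R$, fixes at least $N$ of its breakpoints, and has at most $\lambda$ breakpoints in each bump.
\end{lem}

\begin{proof}
Let $z\in(0,1)$ be dyadic, and let $\epsilon>0$ be a small dyadic. There is an element of $F_{2^n}^c$ supported in $[z,z+(2^n+1)\epsilon]$, with slope $2^n$ on $[z,z+\epsilon]$ and slope $2^{-n}$ on the rest of this interval. So by Lemma \ref{local}(2), for each arc $I$ containing $z$, some element of $S_I$ fixes $z$ and has left slope $1$ and right slope $2^n$ there. We use these elements to adjust slopes.

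Let $x\in(0,1)$ be a dyadic of label $0$. By Lemma \ref{transitive}, there is an $f_0\in\Omega$ with $x\cdot f_0=x+a$. Then $\varphi_0=f_0t^{-a}$ fixes $x$, and we may assume that its right slope at $x$ is less than $1$. Choose an arc $I\subset(0,1)$ with left endpoint $x$ on which $\varphi_0$ is linear. Choose a dyadic $y\in I$ of label $0$. The point $y\cdot\varphi_0\in I$ also has label $0$. As in the proof of Lemma \ref{local}, there is an $s\in S_I$ that maps $y\cdot\varphi_0$ to $y$. Adjusting its slope, we may assume that $y\cdot\varphi_0$ is a breakpoint of $s$.

Let $s$ be supported in a compact interval $K\subset I$. Let $\psi$ be a positive power of $\varphi_0$ such that the intervals $K\cdot\psi^i\subset I$, for $i\geq0$, are pairwise disjoint. Each $s^{\psi^i}$ lies in $\Omega$, and it has as many breakpoints as $s$, because $\psi$ is linear on $I$. Put
$$f=f_0\,s^{\psi}s^{\psi^2}\cdots s^{\psi^N},\qquad\varphi=ft^{-a}.$$
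For $1\leq i\leq N$, the point $y\cdot\psi^i$ is a fixed breakpoint of $\varphi$, and it lies in $L_i=K\cdot\psi^i\varphi_0^{-1}$. The intervals $L_i$ are disjoint and each contains a fixed point, so a bump of $\varphi$ meets at most two of them. Every breakpoint of $\varphi$ is either a breakpoint of $\varphi_0$, or a point of some $L_i$ that $\varphi_0$ maps to a breakpoint of $s^{\psi^i}$. So we can take $\lambda$ to be the number of breakpoints of $\varphi_0$ plus twice the number of breakpoints of $s$.
\end{proof}

\begin{prop}\label{lower}
We have $\mathcal{R}(\Gamma_n')\geq\frac n2+2$ if $n$ is even, and $\mathcal{R}(\Gamma_n')\geq\frac{n+7}2$ if $n$ is odd.
\end{prop}

\begin{proof}
In each case we specify an integer $a$ and a piecewise linear periodic map $u$. We then take $f$ and $\varphi=ft^{-a}$ from Lemma \ref{test} with $N>\lambda+(n+1)\beta$, where $\beta$ is the number of breakpoints of $u$. The image $\bar f\in\Gamma_n'$ is nontrivial, and $\varphi^{-1}$ also has the properties listed in Lemma \ref{test}. By Corollary \ref{count}, neither $\varphi$ nor $\varphi^{-1}$ has an extremal factorization into at most $n+1$ conjugates of $u^{\pm1}$ by elements of $\Omega$.

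{\bf Case 1}: $n=2\mu$. Take $a=\mu$, and let $u$ be a nontrivial element of $F_{2^n}'$, with image $\bar u\in\Gamma_n'$. Suppose that $\bar f$ is a product of $r\leq\mu+1$ conjugates of $\bar u^{\pm1}$. Lifting, we get conjugates $u_i$ of $u^{\pm1}$ with
$$u_1\cdots u_r=\varphi\,t^c,\qquad c\equiv\mu\pmod n.$$
Evaluating at a fixed point of $\varphi$ gives $|c|<r$. Since $|c|\geq\mu$, we have $r=\mu+1\geq2$ and $c=\pm(r-1)$. So either $\varphi=u_1\cdots u_rt^{1-r}$ or $\varphi^{-1}=u_r^{-1}\cdots u_1^{-1}t^{1-r}$, a contradiction. Hence $\mathcal{R}(\Gamma_n')\geq\mu+2$.

{\bf Case 2}: $n=2\mu+1$. By Lemma \ref{involutions}, there is an involution $\bar g\in\Gamma_n'$ with a lift $g\in\Omega$ such that $u=gt^{-\mu}$ is a half-turn. Take $a=(\mu+2)\mu+1$. Suppose that $\bar f$ is a product of $r\leq\mu+3$ conjugates of $\bar g$. Appending factors $\bar g\bar g$, we may assume that $r\in\{\mu+2,\mu+3\}$. In particular $3\leq r\leq n+1$. Lifting, we get conjugates $u_i$ of $u$ with
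$$u_1\cdots u_r=\varphi\,t^c,\qquad c\equiv a-r\mu\pmod n.$$
Evaluating at a fixed point of $\varphi$ gives $1\leq c\leq r-1\leq n$, so the congruence determines $c$. If $r=\mu+3$, then $c=\mu+2=r-1$, and $\varphi=u_1\cdots u_rt^{1-r}$. If $r=\mu+2$, then $c=1$, and the relations $u_i^{-1}=u_it^{-1}$ give $\varphi^{-1}=u_r\cdots u_1t^{1-r}$. Both are contradictions. Hence $\mathcal{R}(\Gamma_n')\geq\mu+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The lower bounds are given by Proposition \ref{lower}. If $n$ is even, then $\Gamma_n'$ has no involutions by Lemma \ref{involutions}, and Proposition \ref{upper1} gives the upper bound. If $n$ is odd, the upper bound follows from Propositions \ref{upper1} and \ref{upper2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
Let $k\geq3$ and $G=\Gamma_{2k-4}'\leq T$. This group is infinite, simple and of type $F_\infty$ by \cite[Theorem 1.2]{HL}, and $\mathcal{R}(G)=k$ by Theorem \ref{exact}.
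\end{proof}

\end{document}
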